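\documentclass{amsart}
\usepackage{amssymb, amsmath, a4wide}

\renewcommand\P{\mathbb{P}}
\renewcommand\O{\mathcal{O}}
\renewcommand\H{{\rm H}}
\newcommand\sL{\mathcal{L}}
\newcommand\ksep{{k^{\rm s}}}
\newcommand\Lsep{{L^{\rm s}}}
\newcommand\ext[1]{{\textstyle\bigwedge^{#1}}}
\newcommand\contr{\mathbin{\lrcorner}}
\newcommand\vol{{\rm vol}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Two-coverings of Jacobians of genus two via trivectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

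\begin{document}

\begin{abstract}
Let $J$ be the Jacobian of a curve $y^2=f(x)$ of genus~$2$ over a field~$k$ in which $2\neq 0$. Flynn, Testa and van Luijk gave explicit models, cut out by $72$ quadrics in $\P^{15}_k$, for a large class of two-coverings of~$J$ that includes all those arising in a two-descent. We give a short proof of their theorem that can be checked by hand. Evaluation of functions at the Weierstrass points embeds $J$ in $\P(L\oplus\bigwedge^3L)$, where $L=k[X]/f$. In this model the two-torsion visibly acts by signs, the quadrics come from four identities, and twisting is multiplication by a unit of $L\otimes\ksep$. We also obtain a closed formula for the covering map.
\end{abstract}

\maketitle

\section{Introduction}

Most methods for finding the rational points on a curve $C$ over a number field $k$ take the Mordell--Weil group of its Jacobian $J$ as input. The usual way to get at this group is a two-descent, which embeds $J(k)/2J(k)$ in the Selmer group, a finite subgroup of $\H^1(k,J[2])$. A cohomology class comes from $J(k)$ exactly when the associated two-covering of $J$ has a rational point. To search for such a point one needs equations.

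Suppose now that $C$ is given by $y^2=f(x)$ with $\deg f=6$, over any field $k$ of characteristic other than~$2$. Flynn~\cite{flynn} described $J$ by $72$ quadrics in $\P^{15}$. Following work of Gordon and Grant~\cite{gg} on curves with rational Weierstrass points, Flynn, Testa and van Luijk~\cite[Theorem~7.4]{ftl} did the same for the two-coverings with class in a subgroup $P^1(J[2])$ of $\H^1(k,J[2])$, which contains the Selmer group if $k$ is global. They start from Flynn's model. Most of their work goes into determining and diagonalizing the action of $J[2]$ on it, using explicit translation matrices, specialization from the generic curve, character theory and computer algebra.

The goal of this paper is a short proof of that result, see Theorem~\ref{main} and Corollary~\ref{diagonal}. We build the model of $J$ directly from the algebra $L=k[X]/f$, so that there is nothing to diagonalize. A point of $J$ gives a vector $z\in L$ and a trivector $w\in\ext3L$, and the equations between them are read off from one $3\times 3$ Gram matrix. Beyond textbook facts, we use only that an abelian variety embedded by the fourth power of an ample bundle is projectively normal, with ideal generated by quadrics. For $J$ this is an input in~\cite{ftl} as well. We use no earlier formulas for $J$ or its Kummer surface, and the non-vanishing assumption made in~\cite[Section~7]{ftl} is not needed for our models.

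The closest earlier treatment is that of Fisher and Yan~\cite[Section~2]{fy}. They use the classical relation between $J$ and pencils of quadrics (see~\cite{dr,wang}) to write the $72$ quadrics compactly in terms of $4\times4$ matrices. Our equations should be regarded as a basis-free form of theirs. Their account rests on the explicit formulas of~\cite{cf} and on direct calculation. For the twists it uses a three-dimensional isotropic subspace, defined over $k$, of the form called $B_0$ below. Such a subspace exists for Selmer classes but not in general, and working with trivectors removes the need for it.

The device of restricting $\alpha\otimes\bar\alpha^{-1}$ to the Weierstrass points, for a line bundle $\alpha$ with hyperelliptic conjugate $\bar\alpha$, is also known. Ramanan~\cite[Section~A.6]{ramanan} uses it, following~\cite{dr}, to obtain isotropic subspaces on which $J[2]$ acts by signs. Laga and Thorne~\cite{lt} construct the Kummer embedding of odd hyperelliptic Jacobians in a similar way. The vector $z$ by itself is the map to the desingularized Kummer surface of~\cite[Chapter~16]{cf}. The pairs $(\delta,n)$ and the sorting of quadrics by characters are taken from~\cite{ftl}. What we add is an alternating form that ties the scale of $z$ to that of $w$. This turns evaluation at the Weierstrass points into the complete embedding in $\P^{15}$ and yields all its equations.

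Section~\ref{setup} fixes notation. In Section~\ref{quadrics} we define the quadrics and count them. In Section~\ref{model} we prove that the untwisted quadrics define $J$, and in Section~\ref{twists} we deduce the theorem. Appendix~\ref{app} spells out the equations in coordinates over $k$.

\section{Set-up}\label{setup}

Throughout, $k$ is a field with $2\ne0$ and separable closure $\ksep$, and $f=\sum_{a=0}^6f_aX^a\in k[X]$ has degree six and distinct roots $\omega_1,\dots,\omega_6\in\ksep$. Let $C$ be the smooth projective model of $y^2=f(x)$, with Jacobian $J$ and Weierstrass points $W_a=(\omega_a,0)$. A bar denotes the action of the hyperelliptic involution on divisors and functions. The polar divisor $K$ of $x$ is canonical, and its multiples have Riemann--Roch spaces
$$
\sL(rK)=\{p(x)+q(x)y \;:\; \deg p\le r,\ \deg q\le r-3\}.
$$
If $D$ has degree zero, then $\bar D\sim-D$. The map $C^{(2)}\to J$, $E\mapsto[E-K]$, is an isomorphism over $J\setminus\{0\}$. Each curve $\Theta_a=\{[P-W_a]:P\in C\}$ is a symmetric theta divisor, so $[2]^*\Theta_a\sim4\Theta_a$ and $h^0(r\Theta_a)=r^2$ for $r\geq 1$.

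Put $L=k[X]/f$ and $\Lsep=L\otimes_k\ksep$, and let $N$ be the norm. An element $\alpha\in\Lsep$ is determined by its six values $\alpha(\omega_a)$. For $I\subset\{1,\dots,6\}$ we write $I^c$ for the complement and $\alpha_I=\prod_{a\in I}\alpha(\omega_a)$. Set
$$
M=\{m\in\Lsep : m^2=1,\ N(m)=1\}.
$$
The characters of $M$ are the maps $\chi_I\colon m\mapsto m_I$, and $\chi_I=\chi_{I'}$ if and only if $I'\in\{I,I^c\}$. If $m\in M$ takes the value $-1$ exactly at the $\omega_a$ with $a\in S$, we put
$$
D_m=\sum_{a\in S}W_a-\tfrac12(\#S)K,\qquad \beta(m)=[D_m].
$$
The standard description of the two-torsion says that $\beta\colon M\to J[2](\ksep)$ is a surjection of Galois modules with kernel $\{\pm1\}$, see~\cite[Section~6]{ps}.

\begin{definition}
The group $P^1(J[2])$ is the image of $\beta_*\colon\H^1(k,M)\to\H^1(k,J[2])$. Equivalently, it is the kernel of the connecting map $\H^1(k,J[2])\to\Br(k)[2]$.
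\end{definition}

\begin{lemma}\label{h90}
Every $\xi\in P^1(J[2])$ is the class of a cocycle $\sigma\mapsto\beta(\sigma(\varepsilon)/\varepsilon)$, where $\varepsilon$ is a unit of $\Lsep$ such that $\delta=\varepsilon^2$ lies in $L^*$ and $n=N(\varepsilon)$ lies in $k^*$.
\end{lemma}
\begin{proof}
Lift $\xi$ to a cocycle with values in $M$. By Hilbert's Theorem~90 for the \'etale algebra $L$, it has the form $\sigma\mapsto\sigma(\varepsilon)/\varepsilon$. Its values have square $1$ and norm $1$, so $\varepsilon^2$ and $N(\varepsilon)$ are Galois invariant.
\end{proof}

Conversely, any pair $(\delta,n)\in L^*\times k^*$ with $N(\delta)=n^2$ comes from such an $\varepsilon$, unique up to $M$. It therefore determines a class $\xi$, and we say that $(\delta,n)$ \emph{represents} $\xi$.

\begin{definition}
A two-covering of $J$ is a $k$-morphism $\pi\colon A\to J$ of the form $[2]\circ g$, with $g\colon A_\ksep\to J_\ksep$ an isomorphism. Its class in $\H^1(k,J[2])$ is that of $\sigma\mapsto P_\sigma$, where $g\circ\sigma(g)^{-1}$ is the translation $T_{P_\sigma}$.
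\end{definition}

We use the following theorem of Koizumi, Mumford and Kempf. A proof in all characteristics is given in~\cite[Corollary~1.2 and the discussion following it]{caucci}.

\begin{theorem}\label{kmk}
Let $\mathcal{N}$ be an ample line bundle on an abelian variety over an algebraically closed field. The complete linear system of $\mathcal{N}^{\otimes4}$ gives a projectively normal embedding whose homogeneous ideal is generated by quadrics.
\end{theorem}

Thus $|4\Theta_a|$ embeds $J$ in $\P^{15}$, and the quadrics containing the image form a space of dimension $\binom{17}{2}-8^2=72$.

\section{The quadrics}\label{quadrics}

Fix $(\delta,n)\in L^*\times k^*$ with $N(\delta)=n^2$. Let $\tau\colon L\to k$ be the coefficient of $X^5$ with respect to the basis $1,X,\dots,X^5$. Define symmetric bilinear forms on $L$ by
$$
B_j(\alpha,\alpha')=\tau(\delta X^j\alpha\alpha')\qquad(j=0,1).
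$$
We extend them to exterior powers by $B_j(\alpha_1\wedge\dots\wedge\alpha_r,\alpha_1'\wedge\dots\wedge\alpha_r')=\det\big(B_j(\alpha_a,\alpha_b')\big)$. Put $\vol=1\wedge X\wedge\dots\wedge X^5$. The matrix $(\tau(X^{a+b}))_{0\le a,b\le5}$ has ones on the antidiagonal and zeros above it, so
\begin{equation}\label{disc}
B_0(\vol,\vol)=-N(\delta)=-n^2.
\end{equation}
For a linear form $\lambda$ on $L$ and $w\in\ext3L$, let $\lambda\contr w\in\ext2L$ be the contraction.

\begin{definition}\label{defA}
Set
$$
U_{\delta,n}=\big\{w\in\ext3L \;:\; B_0(\eta,w)\,\vol=n\,\eta\wedge w\ \text{ for all }\eta\in\ext3L\big\},
$$
and let $\P_{\delta,n}$ be the projective space of lines in $L\oplus U_{\delta,n}$. Let $A_{\delta,n}\subset\P_{\delta,n}$ be the $k$-scheme defined by the following quadratic equations in $(z,w)$, where $\lambda,\mu$ run over the linear forms on $L$:
\begin{align}
z\wedge w=(Xz)\wedge w&=0,\label{E1}\\
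B_0(\lambda\contr w,\mu\contr w)&=0,\label{E2}\\
B_1(w,w)&=0,\label{E3}\\
B_1(\lambda\contr w,\mu\contr w)&=-f_6\,\lambda(z)\mu(z).\label{E4}
\end{align}
\end{definition}

For $\alpha\in\Lsep$ we write $\alpha_*$ for multiplication by $\alpha$ on $\Lsep$ and for the induced map on the exterior algebra.

\begin{lemma}\label{transport}
If $\varepsilon^2=\delta$ and $N(\varepsilon)=n$, then $\varepsilon_*$ is an isomorphism $\P_{\delta,n}\to\P_{1,1}$ over $\ksep$ that identifies the equations of $A_{\delta,n}$ with those of $A_{1,1}$.
\end{lemma}
\begin{proof}
Multiplication by $\varepsilon$ commutes with multiplication by $X$ and carries the forms $B_j$ for $\delta$ to the forms $B_j$ for $1$. Moreover, $\varepsilon_*\eta\wedge\varepsilon_*w=n\,\eta\wedge w$ for trivectors $\eta,w$.
\end{proof}

The six primitive idempotents of $\Lsep$ are orthogonal for $B_0$. Rescale them to an orthonormal basis $e_1,\dots,e_6$, with $Xe_a=\omega_ae_a$. Let $z_a$ and $w_{abc}$ be the coordinates of $z$ and $w$ in this basis. The latter are alternating in the indices, and we write $w_I=w_{abc}$ for $I=\{a<b<c\}$. By~\eqref{disc} we have $\vol=in\,e_1\wedge\dots\wedge e_6$ with $i^2=-1$. Hence $U_{\delta,n}$ is given by
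\begin{equation}\label{selfdual}
w_{I^c}=i\sgn(I,I^c)\,w_I\qquad(\#I=3),
\end{equation}
where $\sgn(I,I^c)$ is the sign of the permutation listing $I$ and then $I^c$. Since $\sgn(I^c,I)=-\sgn(I,I^c)$, the conditions for $I$ and $I^c$ are equivalent. So $\dim U_{\delta,n}=10$ and $\P_{\delta,n}\cong\P^{15}_k$. As coordinates over $\ksep$ we take the six $z_a$ and one $w_I$ for each partition $\{I,I^c\}$. The group $M$ acts on them through the sixteen distinct characters $\chi_{\{a\}}$ and $\chi_I$.

\begin{lemma}\label{count}
Equations \eqref{E1}--\eqref{E4} span a space of quadrics on $\P_{\delta,n}$ of dimension at least $72$.
\end{lemma}
\begin{proof}
Take $\lambda,\mu$ among the coordinates $z_a$. The $21$ quadrics~\eqref{E4} are independent modulo all the others, since each contains its own monomial $z_az_b$.

The quadrics~\eqref{E1} are $\sum_{a\in S}\pm\omega_a^jz_aw_{S\setminus\{a\}}$, for $\#S=4$ and $j=0,1$, with signs independent of $j$. The two with a given $S$ are independent and have character $\chi_S$. These $15$ characters are distinct, so we get $30$ independent quadrics, bilinear in $z$ and $w$.

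The quadrics \eqref{E2} and \eqref{E3} involve only $w$. With $\omega_I=\prod_{a\in I}\omega_a$, they are
$$
F_{ab}=\sum_{c<d}w_{acd}w_{bcd},\qquad G=\sum_{\#I=3}\omega_Iw_I^2 .
$$
If $\{a,b,c,d,c',d'\}=\{1,\dots,6\}$, then \eqref{selfdual} gives $w_{ac'd'}w_{bc'd'}=w_{acd}w_{bcd}$. So for $a<b$ the form $F_{ab}$ is twice a signed sum of three distinct monomials. These $15$ forms are therefore nonzero, and they have the distinct nontrivial characters $\chi_{\{a,b\}}$.

The seven remaining forms have trivial character. Since $w_{I^c}^2=-w_I^2$, a relation $\sum_a r_aF_{aa}+rG=0$ means that
$$
\sum_{a\in I}r_a-\sum_{a\notin I}r_a+r(\omega_I-\omega_{I^c})=0\qquad\text{whenever }\#I=3.
$$
Add the cases $I=\{1,3,5\},\{2,4,5\}$ and subtract the cases $I=\{2,3,5\},\{1,4,5\}$. This gives $r(\omega_1-\omega_2)(\omega_3-\omega_4)(\omega_5-\omega_6)=0$, so $r=0$. Comparing two sets $I$ that differ in one element then shows that all $r_a$ are equal. Hence these forms span at least six dimensions, and $21+30+15+6=72$.
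\end{proof}

\section{A model of the Jacobian}\label{model}

In this section $(\delta,n)=(1,1)$. Divisors and functions may be defined over any extension of $\ksep$, and we extend scalars in $L$ without changing notation. For a divisor $D$ of degree zero on $C$, put
$$
V_D=\sL(D-\bar D+2K),
$$
a space of dimension three by Riemann--Roch. The divisor $D-\bar D+2K$ has no Weierstrass point in its support. Define $\ev=\ev_D\colon V_D\to L$ by
\begin{equation}\label{evdef}
\ev(\varphi)(\omega_a)=(\varphi\gamma/\bar\gamma)(W_a)=(-1)^{\ord_{W_a}D}\,\varphi(W_a),
\end{equation}
where $\gamma$ is a local equation for $D$ at $W_a$. The middle expression does not change if $\gamma$ is multiplied by a unit, and taking for $\gamma$ a power of $y$ gives the last one. The kernel of $\ev$ is the Riemann--Roch space of a divisor of degree $4-6<0$, so $\ev$ is injective.

For $\varphi,\psi\in V_D$ the product $\bar\varphi\psi$ lies in $\sL(4K)$, so
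$$
\bar\varphi\psi=p(x)+q(x)y,\qquad\deg p\le4,\quad\deg q\le1 .
$$
Let $\{\varphi,\psi\}$ be the coefficient of $x$ in $q$. Applying the involution shows that this bilinear form is alternating. Evaluating at the $W_a$ gives $\ev(\varphi)\ev(\psi)=p(X)$, and therefore
\begin{equation}\label{gram}
B_0(\ev\varphi,\ev\psi)=0,\qquad B_1(\ev\varphi,\ev\psi)=\text{the coefficient of $x^4$ in $p$}.
\end{equation}

\begin{definition}
For a basis $\varphi_1,\varphi_2,\varphi_3$ of $V_D$, let $\Phi(D)\in\P(L\oplus\ext3L)$ be the point $(z:w)$ with
$$
z=\ev\big(\{\varphi_2,\varphi_3\}\varphi_1+\{\varphi_3,\varphi_1\}\varphi_2+\{\varphi_1,\varphi_2\}\varphi_3\big),\qquad
w=\ev\varphi_1\wedge\ev\varphi_2\wedge\ev\varphi_3 .
$$
\end{definition}

Both expressions are alternating and trilinear, and $w\neq0$. So $\Phi(D)$ does not depend on the basis. For example, $V_0=\langle1,x,x^2\rangle$ and $\Phi(0)=(0:1\wedge X\wedge X^2)$.

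\begin{proposition}\label{action}
The map $\Phi$ induces a morphism $J\to\P(L\oplus\ext3L)$ defined over $k$. For all $m\in M$ we have $\Phi\circ T_{\beta(m)}=m_*\circ\Phi$.
\end{proposition}
\begin{proof}
If $D'=D+\divi h$, then $\varphi\mapsto\varphi\bar h/h$ is an isomorphism $V_D\to V_{D'}$ that preserves $\ev$ and the products $\bar\varphi\psi$. So $\Phi(D)$ depends only on the class of $D$.

Locally on $J_\ksep$, represent a Poincar\'e bundle by a divisor $\mathcal D$ on $C\times J$ containing no fibre $C\times\{Q\}$. The bundle $\O(\mathcal D-\bar{\mathcal D}+2K)$ has no $\H^1$ on these fibres, so its direct image is a vector bundle with fibres $V_D$. The formulas for $\{\,,\}$ and $\ev$, with $\gamma$ a local equation of $\mathcal D$, define maps of vector bundles. Hence $\Phi$ is a morphism over $\ksep$. It is Galois equivariant by construction, so it is defined over $k$.

Finally, $\bar D_m=D_m$, so $V_{D+D_m}=V_D$, with the same alternating form. By~\eqref{evdef} we have $\ev_{D+D_m}=m\cdot\ev_D$.
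\end{proof}

If $2D\sim0$, then $D\sim D_m$ for some $m$, and so $z=0$. The next lemma describes all other points. In it, $u$ and $v-y$ are regarded as sections of $\O(2K)$ and $\O(3K)$, so that points at infinity need no separate treatment.

\begin{lemma}\label{basis}
Suppose that $2D\not\sim0$, and let $E$ be the effective divisor with $E\sim2D+K$. Then $V_D$ has a basis $s,xs,t$ with
$$
\bar ss=u(x),\qquad\bar st=v(x)+y,\qquad\bar tt=r(x),\qquad ur=v^2-f,
$$
where $u,v,r$ are polynomials of degree at most $2,3,4$. For this basis
$$
z=\ev s,\qquad w=z\wedge Xz\wedge\ev t,\qquad z^2=u(X),\qquad z\cdot\ev t=v(X).
$$
The zero divisor of $u$ is $E+\bar E$, and $E$ is the scheme of common zeros of $u$ and $v-y$.
\end{lemma}
\begin{proof}
Choose $s$ with $\divi s=E-(D-\bar D+K)$, and extend $s,xs$ to a basis $s,xs,t$ of $V_D$. Then $\bar ss\in\sL(2K)$ is a polynomial $u$ with zero divisor $E+\bar E$, and $\bar st\in\sL(3K)$ has the form $v+cy$ with $c$ constant.

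Suppose $c=0$. Then $t/s=v/u$ is a function of $x$ with poles bounded by $E+K$. As $E\not\sim K$, the divisor $E$ is not a fibre of $x$. So $t/s$ is a polynomial of degree at most one, contrary to the choice of $t$. We may therefore scale $t$ so that $c=1$. The invariant function $\bar tt\in\sL(4K)$ is a polynomial $r$, and $ur=(\bar st)(s\bar t)=v^2-f$.

Now $\{s,xs\}=\{s,t\}=0$ and $\{xs,t\}=1$, which gives the formulas for $z$ and $w$. The system $|D-\bar D+2K|$ has degree four, so it has no base points, and the section $t$ vanishes at no point of $E$. Thus the sections $\bar s$ and $\bar t$ have no common zero. It follows that $u=s\bar s$ and $v-y=s\bar t$ cut out exactly $E$.
\end{proof}

\begin{proposition}\label{equations}
The morphism $\Phi$ maps $J$ into $A_{1,1}$.
\end{proposition}
\begin{proof}
We first show that $w\in U_{1,1}$. Write $w=\alpha_1\wedge\alpha_2\wedge\alpha_3$ and extend to a basis with $\alpha_1\wedge\dots\wedge\alpha_6=\vol$. By~\eqref{gram}, the form $B_0$ vanishes on $\langle\alpha_1,\alpha_2,\alpha_3\rangle$. So $B_0(\eta,w)$ and $\eta\wedge w$ both vanish for every basis trivector $\eta$ other than $\eta_0=\alpha_4\wedge\alpha_5\wedge\alpha_6$, while $\eta_0\wedge w=-\vol$. Computing the Gram determinant in blocks gives $-1=B_0(\vol,\vol)=-B_0(\eta_0,w)^2$. Hence $w$ lies in $U_{1,1}$ or in $U_{1,-1}$. These spaces meet only in $0$ and $J$ is connected, so it suffices to consider $D=0$. There we may take $\alpha_a=X^{a-1}$, and $B_0(\eta_0,w)=-1$ as required.

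Equation~\eqref{E2} follows from~\eqref{gram}, because $\lambda\contr w\in\ext2\ev(V_D)$. It suffices to check the other equations on the dense open set where Lemma~\ref{basis} applies. There~\eqref{E1} is clear. By~\eqref{gram}, the Gram matrix of $B_1$ on $z,Xz,\ev t$ is
$$
\begin{pmatrix}0&0&0\\0&u_2&v_3\\0&v_3&r_4\end{pmatrix},
$$
where subscripts denote coefficients. Its determinant vanishes, which is~\eqref{E3}. Modulo terms with a factor $z$, which pair to zero, $\lambda\contr w$ equals $\lambda(z)\,Xz\wedge\ev t$. Thus
$$
B_1(\lambda\contr w,\mu\contr w)=(u_2r_4-v_3^2)\,\lambda(z)\mu(z).
$$
The coefficient of $x^6$ in $ur=v^2-f$ gives $u_2r_4-v_3^2=-f_6$, and~\eqref{E4} follows.
\end{proof}

\begin{proposition}\label{iso}
The morphism $\Phi\colon J\to\P_{1,1}$ is the embedding given by the complete linear system $|4\Theta_a|$. Its image is $A_{1,1}$. Equations \eqref{E1}--\eqref{E4} span a space of dimension $72$ and generate the homogeneous ideal of the image.
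\end{proposition}
\begin{proof}
Consider the morphism from $J\setminus\{0\}$ to the projective plane of polynomials of degree at most two that sends $[P_1+P_2-K]$ to $(X-x(P_1))(X-x(P_2))$. Since $x-\omega_a$ has a double zero at $W_a$, the line of polynomials vanishing at $\omega_a$ pulls back to $2\Theta_a$. By Lemma~\ref{basis}, this morphism sends $2D$ to $z^2$. So the divisor of $z_a^2$ is $2[2]^*\Theta_a$ outside the finite set $J[2]$, and hence everywhere. Thus $z_a$ has divisor $[2]^*\Theta_a$, and $\Phi^*\O(1)\cong\O(4\Theta_a)$ over $\ksep$.

By Proposition~\ref{action}, the space of linear forms vanishing on $\Phi(J)$ is stable under $M$. The sixteen coordinates $z_a,w_I$ have distinct characters, so this space is spanned by some of them. We have just seen that $z_a$ does not vanish identically. Neither does $w_I$, since its value at $\Phi(0)$ is a nonzero multiple of a Vandermonde determinant. So the sixteen coordinates pull back to a basis of the sections of $\O(4\Theta_a)$.

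By Theorem~\ref{kmk}, the map $\Phi$ is an embedding whose ideal is generated by a $72$-dimensional space of quadrics. Our equations lie in this space by Proposition~\ref{equations}, and they span it by Lemma~\ref{count}.
\end{proof}

\begin{remark}
The map $\Phi$ is explicit. For general $D=P_1+P_2-K$, put $p=(x-x(P_1))(x-x(P_2))$, and let $c$ be the cubic such that $y-c(x)$ vanishes doubly at $P_1$ and $P_2$. In Lemma~\ref{basis} we may take $s=(y+c)/p$ and $t=-p$. Then $z=c(X)/p(X)$, as in~\cite[Section~16.3]{cf}, and $w=-z\wedge Xz\wedge p(X)$.
\end{remark}

\section{The two-coverings}\label{twists}

\begin{theorem}\label{main}
Let $\xi\in P^1(J[2])$, and let $\varepsilon,\delta,n$ be as in Lemma~\ref{h90}.
\begin{enumerate}
\item[(i)] The scheme $A_{\delta,n}\subset\P_{\delta,n}\cong\P^{15}_k$ is a smooth surface. Equations \eqref{E1}--\eqref{E4} span a $72$-dimensional space of quadrics over $k$, which generates its homogeneous ideal.
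\item[(ii)] The map $g=\Phi^{-1}\circ\varepsilon_*$ is an isomorphism $A_{\delta,n}\to J$ over $\ksep$. The map $\pi=[2]\circ g$ is defined over $k$ and is a two-covering of $J$ with class $\xi$.
\item[(iii)] Let $(z:w)$ be a geometric point of $A_{\delta,n}$. If $z=0$, then $\pi(z:w)=0$. Otherwise we can write $w=z\wedge Xz\wedge\alpha$. Then $\delta z^2=u(X)$ and $\delta z\alpha=v(X)$ with $\deg u\le2$ and $\deg v\le3$, and
$$
\pi(z:w)=[E-K],\qquad E=\{u(x)=0,\ y=v(x)\}.
$$
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{transport} and Proposition~\ref{iso} give (i) and show that $g$ is an isomorphism. For $\sigma\in\Gal(\ksep/k)$ put $m=\sigma(\varepsilon)/\varepsilon$. By Proposition~\ref{action},
$$
\sigma(g)=\Phi^{-1}\circ m_*\circ\varepsilon_*=T_{\beta(m)}\circ g .
$$
Hence $\sigma(\pi)=\pi$ and $g\circ\sigma(g)^{-1}=T_{\beta(m)}$, which proves (ii).

Part (iii) is Lemma~\ref{basis} applied to $\varepsilon_*(z,w)$. The choices do not matter. Scaling $(z,w)$ scales $u$ and leaves $v$ unchanged, and another choice of $\alpha$ changes $v$ by a combination of $u$ and $Xu$.
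\end{proof}

In~\cite[Theorem~7.4]{ftl} the two-covering is placed in the same projective space as $J$, by means of a diagonal substitution. That form of the theorem follows by a change of coordinates over $k$.

\begin{corollary}\label{diagonal}
Identify $J$ with $A_{1,1}$, and suppose that $t_I=\varepsilon_I+\varepsilon_{I^c}$ is nonzero whenever $\#I=3$. Let $h$ be the automorphism of $\P_{1,1}$ over $\ksep$ that multiplies $z_a$ by $\varepsilon(\omega_a)$ and $w_I$ by $t_I$. Then $h^{-1}(J)$ is defined over $k$, and $[2]\circ h$ makes it a two-covering of $J$ with class $\xi$.
\end{corollary}
\begin{proof}
The linear map $\theta(z,w)=(z,\,w+n(\delta^{-1})_*w)$ is defined over $k$. From $\varepsilon_I(1+n/\delta_I)=t_I$ we get $h=\varepsilon_*\circ\theta$. So $\theta$ is a $k$-isomorphism $\P_{1,1}\to\P_{\delta,n}$ that carries $h^{-1}(J)$ to $A_{\delta,n}$ and $[2]\circ h$ to $\pi$.
\end{proof}

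\begin{remark}
Let us match this with the notation of~\cite{ftl}. The model of $J$ used there is given by the same complete linear system, so it differs from $A_{1,1}$ by a linear isomorphism over $k$. The coordinates $c_I$ used there are eigenvectors, with character $\chi_I$, for a linear action of $M$ inducing the translations. Such an action agrees with ours up to a character $\chi$. The $c_I$ with $\#I=1$ span the six-dimensional eigenspace of $[-1]$. So do the $z_a$, since replacing $D$ by $\bar D$ negates $\{\,,\}$ and gives $(-z:w)$. Thus multiplication by $\chi$ permutes the six $\chi_{\{a\}}$, which forces $\chi=1$. Hence the $c_I$ are our coordinates up to scalars, and $h^{-1}(J)$ is the surface called $A_\xi$ in~\cite{ftl}.
\end{remark}

The model also gives a quick proof of the known fact (see~\cite{ps,ftl}) that Theorem~\ref{main} covers all classes needed in a two-descent.

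\begin{proposition}
The image of $J(k)$ in $\H^1(k,J[2])$ lies in $P^1(J[2])$. If $k$ is a global field, then so does the two-Selmer group of $J$.
\end{proposition}
\begin{proof}
Let $P=[E-K]\in J(k)$ be nonzero, and choose $u\in\sL(2K)$, defined over $k$, with zero divisor $E+\bar E$. By Lemma~\ref{basis}, each point $\Phi(Q)$ with $2Q=P$ is represented by exactly two vectors $\pm(z,w)$ with $z^2=u(X)$. These $32$ vectors form a Galois-stable set. By Proposition~\ref{action} it is a torsor under $M$ whose quotient by $\pm1$ is $[2]^{-1}(P)$. So the class of $P$ lies in the image of $\beta_*$.

If $k$ is global, apply this to every completion $k_v$. The image of a Selmer class in $\Br(k)$ then vanishes in each $\Br(k_v)$, so it is zero.
\end{proof}

\appendix

\section{The equations in coordinates over the ground field}\label{app}

Here we write out Definition~\ref{defA} in the power basis. In this appendix indices run over $0,\dots,5$, and
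$$
z=\sum_a z_aX^a,\qquad w=\sum_{a<b<c}w_{abc}\,X^a\wedge X^b\wedge X^c,
$$
with $w_{abc}$ alternating as before. Put $h_r=\tau(\delta X^r)$, a linear form in the coefficients of $\delta$. The coordinates of $Xz$ are $z_a'=z_{a-1}-f_az_5/f_6$, with $z_{-1}=0$. Let $I,I'$ denote sets of three indices. The space $U_{\delta,n}$ is cut out by the linear equations
$$
\sum_{I'}\det(h_{a+b})_{a\in I,\,b\in I'}\;w_{I'}=n\sgn(I,I^c)\,w_{I^c},
$$
and $A_{\delta,n}$ by the quadrics
\begin{align*}
z_aw_{bcd}-z_bw_{acd}+z_cw_{abd}-z_dw_{abc}&=0,\\
z'_aw_{bcd}-z'_bw_{acd}+z'_cw_{abd}-z'_dw_{abc}&=0,\\
\sum_{c,d,c',d'}h_{c+c'}\,h_{d+d'}\,w_{acd}\,w_{bc'd'}&=0,\\
\sum_{I,I'}\det(h_{a+b+1})_{a\in I,\,b\in I'}\;w_Iw_{I'}&=0,\\
\sum_{c,d,c',d'}h_{c+c'+1}\,h_{d+d'+1}\,w_{acd}\,w_{bc'd'}&=-2f_6\,z_az_b .
\end{align*}
These hold for every pair $(\delta,n)$ and involve no roots of $f$.

If $h_0\neq0$, as in the generic case, then the six $z_a$ and the ten $w_I$ with $0\notin I$ are coordinates on $\P_{\delta,n}$. Indeed, suppose that these ten coordinates vanish at some $w\in U_{\delta,n}$. Then $w=1\wedge w'$ with $w'\in\ext2(1^\perp)$, the complement being taken for $B_0$. Taking $\eta=1\wedge\eta'$ in Definition~\ref{defA} gives $h_0B_0(\eta',w')=0$ for all $\eta'\in\ext2(1^\perp)$, so $w=0$.

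\end{document}
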